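\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}

\title{\bf A short proof of the persistence of superoscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Superoscillating sequences have bounded frequencies and yet converge to a plane wave whose frequency lies beyond the bound. The central theorem of the memoir of Aharonov, Colombo, Sabadini, Struppa and Tollaksen says that this convergence survives the Schr\"odinger evolution. This note has two aims. The first is to prove the theorem for the prototypical sequence by comparing the coefficients of three elementary power series. The argument takes a few lines, gives an explicit error of order $1/n$, and applies unchanged to generalized Schr\"odinger equations. The second is to treat arbitrary superoscillating sequences. For these we give a short proof under the convergence hypothesis that the original argument uses tacitly, and we show that the statement is false without it.

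\section{Introduction}

Superoscillations arose in the study of weak measurements in quantum mechanics \cite{aav}. The standard example is
\begin{equation}\label{Fn}
F_n(x,a)=\Big(\cos\frac xn+ia\sin\frac xn\Big)^n=\sum_{j=0}^n C_j(n,a)\,e^{i(1-2j/n)x},
\end{equation}
where $a>1$ and
\[
C_j(n,a)=\binom nj\Big(\frac{1+a}{2}\Big)^{n-j}\Big(\frac{1-a}{2}\Big)^{j}.
\]
Its frequencies belong to $[-1,1]$, but its limit is $e^{iax}$. Berry and Popescu \cite{bp} studied its evolution for large finite $n$. It was then shown in \cite{acsst} that the free evolution of $F_n$ converges, at every time, to the free evolution of $e^{iax}$. This is Theorem 5.1.5 of the memoir \cite{memoir}, whose main result, Theorem 5.1.4, makes the same assertion for every superoscillating sequence. We use the numbering of the arXiv version throughout.

Several proofs are known. The memoir regards the evolution as a convolution operator and appeals to the duality theory of Analytically Uniform spaces. In \cite{aoki} and \cite{cssy1} duality is replaced by direct estimates: one proves that $F_n$ converges in a space of entire functions with growth conditions, and then that the relevant operators of infinite order are continuous on that space. In \cite{abcs} the same convergence is carried through a Fresnel integral along a rotated contour, which for the free particle is a Gaussian integral. In \cite{cssy2} the evolved function is viewed as a Bernstein polynomial evaluated outside its interval, and a classical theorem of Bernstein \cite[Section 4.1]{lorentz} is applied. The proof of that theorem combines a majorant with approximation on the interval and Vitali's theorem. Further proofs are given in \cite{pw}; we have not been able to consult that paper, and our comparison does not extend to it.

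Each of the proofs just described first establishes a convergence result and then transports it by a continuity or compactness theorem. For $F_n$ both stages can be avoided. The Taylor coefficients of $\cosh w+a\sinh w$ lie between those of $1+aw$ and those of $e^{aw}$. Taking $n$-th powers traps the $p$-th moment of $F_n$ between $a^p\big(1-\binom p2/n\big)$ and $a^p$, and the theorem follows by summing over $p$. The proof uses no function space, no integral and no complex analysis. It does not even use the limit $F_n\to e^{iax}$, which comes out as the case $t=0$.

The closest earlier work is in approximation theory. The upper half of our comparison is Bernstein's majorant, as presented in \cite[Section 4.1]{lorentz} and \cite[Section 3]{cssy2}. Estimates of order $p(p-1)/n$ for the Bernstein polynomials of monomials are due to Ostrovska \cite{ostrovska} and Gal \cite[Section 1.1]{gal}. They concern discs centered at an endpoint of the interval, and they already imply a rate $1/n$ for entire symbols. Our simplification is to pair Bernstein's majorant with the minorant $1+aw$. This makes the rest of his argument unnecessary, and it works directly in the disc centered at the origin, as the generalized equations of \cite{memoir} require.

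For arbitrary sequences the statement needs a correction. The proof in \cite{memoir} passes to the limit under an operator that is continuous on a space $\mathcal A_{2,0}$ of entire functions. This requires convergence in $\mathcal A_{2,0}$, which does not follow from the definition of superoscillating sequence given there. We prove the theorem under that hypothesis and give a counterexample to the literal statement. Later work, for example \cite{bcss}, builds an even stronger convergence into the definition.

\bigskip
\noindent{\bf Overview of the paper.}
\bigskip

Section 2 contains the moment inequality. In Section 3 we prove persistence for the free particle, first for $F_n$ and then for general sequences, and we give the counterexample. Section 4 deduces the corresponding results for generalized Schr\"odinger equations and for the harmonic oscillator. No proof relies on a result from the references.

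\section{Moments of superoscillating sequences}

We recall Definition 3.1.3 of \cite{memoir}. There the coefficients also depend on a parameter $a$, and the number $b$ below is written $g(a)$.

\begin{definition}\label{defsuper}
Let $C_j(n)$, $k_j(n)$ and $b$ be real numbers. The sequence
\begin{equation}\label{Yn}
Y_n(x)=\sum_{j=0}^n C_j(n)\,e^{ik_j(n)x}
\end{equation}
is {\em superoscillating with limit frequency $b$} if $\sup_{j,n}|k_j(n)|<|b|$ and $Y_n(x)\to e^{ibx}$ uniformly on some compact subset of $\rr$. Its {\em moments} are
\[
m_p(Y_n)=\sum_{j=0}^n C_j(n)\,k_j(n)^p,\qquad p=0,1,2,\ldots
\]
\end{definition}

If a power series $f(k)=\sum_p c_pk^p$ converges at $b$ and at the points $k_j(n)$, then a finite linear combination of convergent series gives
\begin{equation}\label{identity}
\sum_{j=0}^n C_j(n)f(k_j(n))-f(b)=\sum_{p=0}^\infty c_p\,\big(m_p(Y_n)-b^p\big).
\end{equation}
We therefore only have to compare $m_p(Y_n)$ with $b^p$.

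For power series $A=\sum A_pu^p$ and $B=\sum B_pu^p$, we write $A\ll B$ if $|A_p|\le B_p$ for all $p$. This relation is preserved by sums and products, and hence by exponentiation.

\begin{lemma}\label{moments}
Let $a>1$. For all $n\ge1$ and $p\ge0$,
\[
0\le a^p-m_p(F_n)\le \binom p2\frac{a^p}{n}.
\]
\end{lemma}

\begin{proof}
The coefficient of $w^q/q!$ in $\cosh w+a\sinh w$ is $1$ for $q$ even and $a$ for $q$ odd. Hence
\[
1+aw\ \ll\ \cosh w+a\sinh w\ \ll\ e^{aw}.
\]
Put $w=u/n$ and take $n$-th powers. The middle series becomes $F_n(-iu,a)=\sum_p m_p(F_n)u^p/p!$, and the outer ones become $(1+au/n)^n$ and $e^{au}$. Comparing the coefficients of $u^p/p!$, we get
\[
\frac{n(n-1)\cdots(n-p+1)}{n^p}\,a^p\le m_p(F_n)\le a^p .
\]
The fraction is the probability that $p$ independent uniform choices among $n$ objects are all different. Each of the $\binom p2$ pairs coincides with probability $1/n$, so the fraction is at least $1-\binom p2/n$.
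\end{proof}

\begin{corollary}\label{shift}
Let $a>1$ and $f\ll\Phi$, where the power series $\Phi$ has radius of convergence greater than $a$. Then
\[
\Big|\sum_{j=0}^n C_j(n,a)f(1-2j/n)-f(a)\Big|\le\frac{a^2}{2n}\,\Phi''(a).
\]
\end{corollary}

\begin{proof}
By \eqref{identity} and Lemma \ref{moments}, the left-hand side is at most
\[
\frac1n\sum_{p=0}^\infty\binom p2\Phi_p\,a^p=\frac{a^2}{2n}\,\Phi''(a).\qedhere
\]
\end{proof}

\section{Persistence for the free particle}

The evolution of \eqref{Yn} under $i\,\partial_t\psi=-\partial_x^2\psi$ is obtained by evolving each plane wave:
\begin{equation}\label{psin}
\psi_n(x,t)=\sum_{j=0}^n C_j(n)f(k_j(n)),\qquad f(k)=e^{ikx-ik^2t}.
\end{equation}
Persistence means that $\psi_n(x,t)$ tends to $f(b)$. We allow $x$ and $t$ to be complex, since this costs nothing.

\subsection{The prototypical sequence}

\begin{theorem}\label{mainF}
Let $a>1$ and let $\psi_n$ be the evolution of $F_n(x,a)$. For all $n\geq 1$ and $x,t\in\cc$,
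\[
\big|\psi_n(x,t)-e^{iax-ia^2t}\big|\le\frac{a^2}{2n}\Big[(|x|+2a|t|)^2+2|t|\Big]e^{a|x|+a^2|t|}.
\]
In particular $\psi_n(x,t)\to e^{iax-ia^2t}$, uniformly on compact sets.
\end{theorem}

\begin{proof}
Apply Corollary \ref{shift} with $f(k)=e^{ikx-ik^2t}$ and $\Phi(k)=e^{|x|k+|t|k^2}$.
\end{proof}

\begin{remark}{\rm
This bound replaces the approximate error formula for small $t$ in \cite[Theorem 5.1.5]{memoir}. The order $1/n$ cannot be improved. Indeed, $\log(\cos w+ia\sin w)=iaw+\frac12(a^2-1)w^2+O(w^3)$, so already at $t=0$ we have
\[
n\big(F_n(x,a)-e^{iax}\big)\to\tfrac12(a^2-1)x^2e^{iax}.
\]
The bound is not meant for times that grow like a power of $n$; for that regime see \cite{bp}.
}\end{remark}

\subsection{General superoscillating sequences}

The space $\mathcal A_{2,0}$ consists of the entire functions $h$ for which all the norms
\[
\|h\|_\varepsilon=\sup_{z\in\cc}|h(z)|\,e^{-\varepsilon|z|^2},\qquad\varepsilon>0,
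\]
are finite. Convergence in $\mathcal A_{2,0}$ therefore means that
\begin{equation}\label{H}
\lim_{n\to\infty}\|Y_n-e^{ibz}\|_\varepsilon=0\quad\text{for every }\varepsilon>0.
\end{equation}
This holds whenever $\sup_z|Y_n(z)-e^{ibz}|e^{-B|z|}\to0$ for some $B$, which is the requirement in \cite{bcss}. It holds for $F_n$ by Theorem \ref{mainF} with $t=0$.

The next result is Theorem 5.1.4 of \cite{memoir} with its hypothesis made explicit. Its proof uses \eqref{identity} again, with Cauchy's inequality in place of Lemma \ref{moments}. Coefficient estimates of this kind also underlie the continuity theorems of \cite{aoki,cssy1}. Here we only need to bound one numerical series.

\begin{theorem}\label{mainY}
If a sequence \eqref{Yn} satisfies \eqref{H}, then
\[
\lim_{n\to\infty}\psi_n(x,t)=e^{ibx-ib^2t},
\]
uniformly on compact subsets of $\cc^2$.
\end{theorem}

\begin{proof}
Let $|x|+|t|\le L$. Put $R=2e^{L+1}$ and $\delta_n=\|Y_n-e^{ibz}\|_{1/R^2}$, and write $e^{ikx-ik^2t}=\sum_p c_pk^p$. The $p$-th derivative of $Y_n-e^{ibz}$ at the origin is $i^p(m_p(Y_n)-b^p)$. For $p\ge1$, Cauchy's inequality on the circles $|k|=\sqrt p$ and $|z|=R\sqrt p$ gives
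\[
|c_p|\le\frac{e^{Lp}}{p^{p/2}},\qquad |m_p(Y_n)-b^p|\le\frac{p!\,e^p\,\delta_n}{R^p\,p^{p/2}} .
\]
Since $p!\le p^p$, the $p$-th term of the series in \eqref{identity} has modulus at most $2^{-p}\delta_n$. This is also true for $p=0$, because $c_0=1$. Hence $|\psi_n(x,t)-e^{ibx-ib^2t}|\le2\delta_n\to0$.
\end{proof}

\subsection{The role of the convergence hypothesis}

The proofs of persistence are now complete. This subsection only explains why \eqref{H} has to be assumed.

\begin{remark}{\rm
Condition \eqref{H} is equivalent to the conclusion of Theorem \ref{mainY}. To see the converse, put $v_n=\psi_n-e^{ibx-ib^2t}$ and $d_p=m_p(Y_n)-b^p$, and let $\eta_n$ be the maximum of $|v_n|$ for $|x|\le1$, $|t|\le T$. Since $\partial_x^s\partial_t^qv_n(0,0)=i^s(-i)^qd_{2q+s}$, Cauchy's inequality gives $|d_{2q+s}|\le\eta_n\,q!\,T^{-q}$ for $s=0,1$. As $(2q+s)!\ge(q!)^2$, we obtain
\[
|Y_n(z)-e^{ibz}|\le\sum_{p=0}^\infty|d_p|\frac{|z|^p}{p!}\le\eta_n(1+|z|)\,e^{|z|^2/T}.
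\]
If $\eta_n\to0$ for every $T$, the choice $T=2/\varepsilon$ yields \eqref{H}.
}\end{remark}

Definition \ref{defsuper} alone does not even give pointwise convergence for real $x$ and $t$. The mechanism is the one behind Kowalevski's divergent solutions of the heat equation \cite{kow}.

\begin{proposition}\label{counter}
Let $a>1$. There is a superoscillating sequence $Y_n$, with frequencies in $[-1,1]$, which converges to $e^{iax}$ uniformly on every compact subset of $\rr$ and whose evolution satisfies $|\psi_n(0,t)|\to\infty$ for every real $t\ne0$.
\end{proposition}

\begin{proof}
For $m\ge1$ and $0<h\le1/m$, set
\[
P_m(x)=\frac1{\sqrt{m!}}\Big(\frac{2i\sin(hx/2)}{h}\Big)^{2m}
=\frac{h^{-2m}}{\sqrt{m!}}\sum_{l=0}^{2m}(-1)^l\binom{2m}{l}e^{i(m-l)hx}.
\]
The coefficients are real and the frequencies lie in $[-1,1]$. Whatever the choice of $h$, we have $|P_m(x)|\le x^{2m}/\sqrt{m!}$ on $\rr$, so $P_m\to0$ uniformly on compact sets.

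The evolution of $P_m$ at $(0,t)$ is $1/\sqrt{m!}$ times the central difference quotient of order $2m$ and step $h$ of $k\mapsto e^{-ik^2t}$ at $k=0$. As $h\to0$ it tends to
\[
\frac{(2m)!}{(m!)^{3/2}}\,(-it)^m,
\]
uniformly for $|t|\le m$. Choose $h=h_m$ so that the difference is at most $1$ on this interval. There the evolution of $P_m$ has modulus at least $\sqrt{m!}\,|t|^m-1$, which tends to infinity for each fixed $t\neq0$.

For $n\ge4$ let $Y_n=F_m(\cdot,a)+P_m$ with $m=\lfloor(n-1)/3\rfloor$, and let $Y_n=F_n(\cdot,a)$ for $n<4$. Since $3m+2\le n+1$, each $Y_n$ has the form \eqref{Yn} after adding zero terms. By Theorem \ref{mainF}, both $F_m$ and its evolution converge uniformly on compact sets, and the statement follows.
\end{proof}

\section{Other evolution equations}

\subsection{Generalized Schr\"odinger equations}

Let $G(\zeta)=\sum_q g_q\zeta^q$ have radius of convergence greater than $a$, and put $G_*(k)=\sum_q|g_q|k^q$. For $|k|\le1$ we have $G(d/dz)e^{ikz}=G(ik)e^{ikz}$. Thus the Cauchy problem
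\[
i\frac{\partial\psi}{\partial t}=-G\Big(\frac d{dz}\Big)\psi,\qquad\psi(z,0)=F_n(z,a),
\]
is solved by
\[
\psi_n(z,t)=\sum_{j=0}^nC_j(n,a)\,e^{ik_jz+itG(ik_j)},\qquad k_j=1-2j/n.
\]

\begin{theorem}\label{mainG}
For all $n\geq 1$ and $z,t\in\cc$,
\[
\big|\psi_n(z,t)-e^{iaz+itG(ia)}\big|\le\frac{a^2}{2n}\Big[\big(|z|+|t|G_*'(a)\big)^2+|t|G_*''(a)\Big]e^{a|z|+|t|G_*(a)} .
\]
In particular $\psi_n(z,t)\to e^{iaz+itG(ia)}$, uniformly on compact sets.
\end{theorem}

\begin{proof}
Apply Corollary \ref{shift} with $f(k)=e^{ikz+itG(ik)}$ and $\Phi(k)=e^{|z|k+|t|G_*(k)}$.
\end{proof}

\begin{remark}{\rm
This gives Theorem 6.1.10 of \cite{memoir}, with an error bound and with no condition on the value $G(ia)$. (The formula for $\psi_n$ is printed there with $-k_j$ in place of $k_j$, which does not match the initial datum.) The choices $G(\zeta)=\zeta^q$ and $G(\zeta)=-i\zeta^q$ give the modified Schr\"odinger equations of \cite[Section 6.1]{memoir} and the heat equation.
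}\end{remark}

\subsection{The harmonic oscillator}

For $|t|<\pi/2$, differentiation shows that
\[
\varphi_k(x,t)=(\cos t)^{-1/2}\exp\Big(-\frac i2(x^2+k^2)\tan t+\frac{ikx}{\cos t}\Big)
\]
solves $i\,\partial_t\varphi=\frac12(-\partial_x^2+x^2)\varphi$ with initial datum $e^{ikx}$. We can now recover the result of \cite{bcss14} stated in \cite[Theorem 5.3.2]{memoir}.

\begin{corollary}
Let $Y_n$ satisfy \eqref{H}; for instance, let $Y_n=F_n(\cdot,a)$ and $b=a$. Then $\sum_jC_j(n)\varphi_{k_j(n)}\to\varphi_b$, uniformly on compact subsets of $\rr\times(-\pi/2,\pi/2)$.
\end{corollary}

\begin{proof}
With $\psi_n$ as in \eqref{psin}, the sum equals
\[
(\cos t)^{-1/2}e^{-(i/2)x^2\tan t}\,\psi_n\Big(\frac{x}{\cos t},\frac{\tan t}2\Big).
\]
Apply Theorem \ref{mainF} for $F_n$, and Theorem \ref{mainY} in general.
\end{proof}

\end{document}
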